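\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\II{\mathcal{I}}
\def\PPc{\mathcal{P}}
\def\WW{\mathcal{W}}
\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\NN{\mathcal{N}}
\def\MM{\overline{\mathcal{M}}}
\def\fg{\mathfrak{g}}
\def\s{\sigma}
\def\G{\Gamma}
\def\Q{Q^{\vee}}
\def\ec{\Lambda}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\ev}{ev}
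\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title[Twisted sectors of $G/P$ and twisted affine Grassmannians]{Quantum $K$-theory of twisted sectors of $G/P$ and $K$-homology of twisted affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K$-theoretic Peterson homomorphism of Kato and Chow-Leung concerns untwisted affine Grassmannians. We extend it to every affine Kac-Moody type and every parahoric subgroup. The target is the twisted sector of the quantum $K$-theory of $G/P$ attached to an automorphism of finite order.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $G$ is a simply connected simple algebraic group over $\CC$, and $T\subset B^+\subseteq P$ are a maximal torus, a Borel subgroup and a parabolic subgroup. Peterson's theorem, proved by Lam-Shimozono \cite{LS}, recovers the quantum cohomology of $G/P$ from the homology of the affine Grassmannian $Gr_G$. Its $K$-theoretic form says that
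\begin{equation}\label{known}
\Phi:K^T(Gr_G)\to QK_T(G/P)[\ec^{-1}],\qquad \OO_{wt_\lambda}\mapsto q^{\lambda+\Q_P}\OO_{\widetilde w}
\end{equation}
is an $R(T)$-algebra homomorphism, $\widetilde w$ being the shortest element of $wW_P$. This was conjectured for $G/B^+$ by Lam-Li-Mihalcea-Shimozono \cite{LLMS}, proved by Kato \cite{Kato1,Kato2}, and reproved by Chow-Leung \cite[Theorem 1.1]{CL}.

Later work treats the affine Grassmannian of the adjoint group \cite{IKN} and the positivity of the structure constants on both sides of \eqref{known} \cite{BCMP}. In cohomology, the homomorphism has been extended to Coulomb branches \cite{CCL} and to cotangent bundles of flag varieties \cite{CCCL}. In all these results the loop group is untwisted. As far as we know, no quantum counterpart of the Schubert calculus of twisted loop groups has been given. In this paper we provide one.

Let $\s$ be an automorphism of $G$ which preserves $T$, $B^+$ and $P$ and satisfies $\s^m=\id$. Put $\zeta:=e^{2\pi i/m}$, $H:=G^\s$, $S:=T^\s$ and
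\[ \LL:=\{g\in G((z))\mid g(\zeta z)=\s(g(z))\},\qquad Gr_G^\s:=\LL/(\LL\cap G[[z]]). \]
On the quantum side, consider the maps $u:\PP^1\to G/P$ with $u(\zeta z)=\s(u(z))$. Their $K$-theoretic Gromov-Witten invariants, which are invariants of the orbifold $[(G/P)/\langle\zeta\rangle]$, define the quantum multiplication $\star$ of $QK_S(G/P)$ on the \textit{twisted sector}
\[ QK_S^\s(G/P):=K_S((G/P)^\s)\otimes_{R(S)}R(S)[[\ec]]. \]

We call $\s$ \textit{standard} if $(G/B^+)^\s$ is connected and $H$ is simply connected. Every affine type has a standard $\s$. The identity gives the untwisted types, and the twisted types are as follows.
\[
\begin{array}{c|ccccc}
\text{type}&A_{2n-1}^{(2)}&A_{2n}^{(2)}&D_{n+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\ \hline
G&SL_{2n}&SL_{2n+1}&Spin_{2n+2}&E_6&Spin_8\\
m&2&4&2&2&3\\
H&Sp_{2n}&Sp_{2n}&Spin_{2n+1}&F_4&G_2
\end{array}
\]
For standard $\s$, the $S$-fixed points of $Gr_G^\s$ form the lattice $M:=\Nm(\Q)$, where $\Nm:=\sum_{k=0}^{m-1}\s^k$. Addition in $M$ defines the Pontryagin product $\bullet$ on localized $K$-homology.

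\begin{theorem}\label{main}
Suppose $\s$ is standard. Then $K^S(Gr_G^\s)$ is closed under $\bullet$, and $QK^\s_S(G/P)$ has a unique commutative $R(S)[[\ec]]$-algebra structure $\circ$ with unit $1$ such that $b\star a=(b\star1)\circ a$ for all $b\in QK_S(G/P)$ and all $a$. The map
\[
\begin{array}{ccccc}
\Phi^\s&:&K^S(Gr_G^\s)&\to&QK_S^\s(G/P)[\ec^{-1}]\\[.5em]
&&\OO^\s_{wt_\lambda}&\mapsto&q^{\lambda+\Q_P}\OO^\s_{\widetilde w}
\end{array}
\]
is an $R(S)$-algebra homomorphism. For $P=B^+$ it is injective, and it becomes an isomorphism onto $K_S((G/B^+)^\s)\otimes\ZZ[M]$ once the classes $\OO^\s_{t_\lambda}$ are inverted.
\end{theorem}

The case $m=1$ is \eqref{known}. For outer $\s$, we get a deformation of the $K$-theory of $H/P^\s$ which differs in general from its usual quantum $K$-ring. Appendix \ref{app} computes an example. It also shows that Theorem \ref{main} is false if $H$ is not required to be simply connected.

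For arbitrary $\s$, the space $Gr_G^\s$ can be any partial flag variety of any affine type, and the statement takes the form of a homomorphism of modules. For each component $F$ of $(G/P)^\s$ there is an explicit map
\[\Phi_F^\s:K^S(Gr_G^\s)\to QK_S^\s(G/P)[\ec^{-1}]\]
sending each Schubert class to a monomial in $q$ times a Schubert class (Definition \ref{defphi}). It equals $\Phi^\s$ if $\s$ is standard.

\begin{theorem}\label{general}
Let $\s$ be arbitrary.
\begin{enumerate}
\item $K^S(Gr_G^\s)$ is a $K^S(Gr_G)$-module under the Pontryagin action \eqref{pontryagin}, and $QK_S^\s(G/P)$ is a $QK_S(G/P)$-module under $\star$. For every $F$,
\begin{equation}\label{modulehom}
\Phi_F^\s(b\bullet a)=\Phi(b)\star\Phi_F^\s(a),\qquad b\in K^S(Gr_G),\ a\in K^S(Gr_G^\s).
\end{equation}
\item For $P=B^+$, the map $(\Phi_F^\s)_F$ is injective and induces an isomorphism
\[ K^S(Gr_G^\s)\otimes_{R(S)[M_-]}R(S)[[\ec]][\ec^{-1}]\xrightarrow{\ \sim\ }\bigoplus_F QK_S^\s(G/B^+)[\ec^{-1}]. \]
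Here $M_-:=\{\Nm(\lambda)\mid\lambda\in\Q\text{ anti-dominant}\}$, and $q^{\Nm(\lambda)}$ acts on $K^S(Gr_G^\s)$ as $\OO_{t_\lambda}$.
\end{enumerate}
\end{theorem}

In particular, the finiteness theorem of Kato \cite{Kato1,Kato2} and Anderson-Chen-Tseng \cite{ACT} holds in every twisted sector.

\begin{corollary}\label{finite}
The product $\OO_{v'}\star\OO_v^\s$ of two Schubert classes is a polynomial in $q$. If $\s$ is standard, so is $\OO^\s_{v'}\circ\OO_v^\s$.
\end{corollary}

\section*{Outline of the proof}
We keep the starting point of Chow \cite{Chow} and Chow-Leung \cite{CL}: an affine Schubert variety parametrizes $G/P$-fibrations over $\PP^1$, and the moduli of sections over its Bott-Samelson resolution is unobstructed. In \cite{CL}, multiplicativity comes from a degeneration formula, and the image of a Schubert class is computed using loop rotation. We replace both steps by a single computation.

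Modify the trivial bundle on $\PP^1$ at $0$ along a Schubert variety of $Gr_G^\s$. At the same time, modify it at the $m$-th roots of unity, equivariantly, along a Schubert variety of $Gr_G$. We count equivariant sections of the resulting family in two ways.

First, we localize on the base. Over a fixed point, the modifications at the roots of unity can be moved to $0$ by a rational map $\PP^1\dashrightarrow T$. This gives the left side of \eqref{modulehom}.

Second, we read a section in the given trivialization, where it becomes an equivariant map $\PP^1\to G/P$. The key observation is the following.
\begin{center}
The moduli of sections is birational to the product of an affine space\\ and a moduli of equivariant maps with Schubert conditions at $0$ and $1$.
\end{center}
This gives the right side of \eqref{modulehom}. The module axioms for $\star$ then follow, without any WDVV equation.

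Several other ingredients have precedents. For diagram automorphisms, equivariant maps to $G/B^+$ and the norm map on their degrees appear in Braverman-Finkelberg's work on twisted zastava \cite{BF}, where the twisted affine Grassmannian is used to study their geometry. The definition of $\Phi_F^\s$ is modelled on the action of Demazure operators on semi-infinite Schubert classes in \cite{Kato1}. Our decomposition of the moduli is a variant of those of Deodhar \cite{Deodhar} and Parkinson-Ram-Schwer \cite{PRS}. The use of birational invariance in quantum $K$-theory goes back to Givental-Lee \cite{GL}.

\section{Preliminaries}
\subsection{Lie-theoretic notations}
Put $\Xi:=\langle\zeta\rangle$, and let $\zeta$ act on $G$ by $\s$. By \cite[Theorems 7.5 and 8.1]{Steinberg}, every automorphism of finite order preserves some pair $T\subset B^+$, and $H$ is connected and reductive. Let $B^-$ be the opposite Borel subgroup and $U^+$ the unipotent radical of $B^+$. Then $S$ is a maximal torus of $H$, and $B_H^\pm:=(B^\pm)^\s$ are opposite Borel subgroups of $H$.

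Write $W$ and $W_H\subseteq W^\s$ for the Weyl groups of $G$ and $H$, and $\Q$ for the coroot lattice of $G$. Write $W_P$ and $\Q_P$ for the Weyl group and coroot lattice of the Levi subgroup of $P$, and $W^P$ for the set of shortest representatives of $W/W_P$.

The sum $2\rho^\vee$ of the positive coroots is a cocharacter of $S$. Hence no root of $\fg:=\lie(G)$ vanishes on $S$, and the sign of a root depends only on its restriction to $S$. We call these restrictions \textit{restricted roots}. Fix a dominant cocharacter $\varpi$ of $S$ such that $\lie(P)$ is the sum of the non-negative weight spaces of $\varpi$.

Let $\alpha$ be a root or a restricted root, and let $k\in\ZZ$. We call $a=\alpha+k\delta$ \textit{positive} if $k>0$, or if $k=0$ and $\alpha>0$. We put $\bar a:=\alpha$. The group $W_{af}:=W\ltimes\Q$ acts by
\[ wt_\lambda(\alpha+k\delta)=w\alpha+(k-\alpha(\lambda))\delta, \]
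where $wt_\lambda$ is taken $\s$-fixed if $\alpha$ is restricted. The set $W_{af}^-$ of shortest representatives of $W_{af}/W$ consists of the $x$ such that $x\alpha>0$ for all roots $\alpha>0$. It contains $wt_\lambda$ whenever $\lambda$ is regular and anti-dominant.

\subsection{Algebraic K-theory}
We write $K_S$ and $K^S$ for the Grothendieck groups of equivariant vector bundles and of equivariant coherent sheaves. Let $\FF$ be the fraction field of the representation ring $R(S)$. A subscript $\FF$ means extension of scalars. Birational maps between reducible spaces are required to be bijective on irreducible components.

\begin{lemma}\label{birinv}
Let $\mathcal Y_1,\mathcal Y_2$ be smooth Deligne-Mumford stacks with $S$-actions and quasi-projective coarse spaces $Y_1,Y_2$. Let $f_i:\mathcal Y_i\to Y$ be proper equivariant morphisms to a variety. If $Y_1$ and $Y_2$ are equivariantly birational over $Y$, then $(f_1)_*[\OO_{\mathcal Y_1}]=(f_2)_*[\OO_{\mathcal Y_2}]$ in $K^S(Y)$.
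\end{lemma}
\begin{proof}
The class $[\OO_{\mathcal Y_i}]$ pushes forward to $[\OO_{Y_i}]$. The spaces $Y_i$ have quotient singularities, which are rational \cite{Viehweg}. So both classes equal the pushforward of the structure sheaf of an equivariant resolution of the graph of $Y_1\dashrightarrow Y_2$.
\end{proof}

\subsection{Flag varieties and their twisted sectors}\label{sectors}
Put $X:=G/P$. We identify $H_2(X;\ZZ)$ with $\Q/\Q_P$ using the line bundles $L_\chi:=G\times_P\CC_{-\chi}$, where $\chi$ runs over the characters of $P$. Let $\ec$ be the semigroup of effective classes. For $v\in W^P$, put $y_v:=vP$, $C_v:=B^-y_v$ and $\OO_v:=[\OO_{\overline{C_v}}]$. The $y_v$ are the $S$-fixed points of $X$.

The fixed locus $X^\s$ is smooth, and $\lie(H)$ surjects onto each of its tangent spaces. So its components are flag varieties of $H$. Hence $X^\s$ is the disjoint union of the cells $C_v^\s:=B_H^-y_v$ with $v\in(W^P)^\s$, and the classes $\OO_v^\s:=[\OO_{\overline{C_v^\s}}]$ form an $R(S)$-basis of $K_S(X^\s)$. Let $\cd(v)$ be the codimension of $C_v^\s$ in its component. Note that
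\begin{equation}\label{opencell}
\cd(v)=0\iff \alpha(v\varpi)\geqslant0\text{ for all positive roots $\alpha$ of $H$}.
\end{equation}
Let $v_F$ be the index of the open cell of a component $F$.

A \textit{$\Xi$-curve} is a nodal curve $C$ of genus zero with two marked points $p_0,p_\infty$ and a $\Xi$-action of the following kind. Each component of the chain from $p_0$ to $p_\infty$ has a coordinate in which the chain enters at $0$ and leaves at $\infty$, and $\zeta$ acts by $z\mapsto\zeta z$. The other components are permuted freely. Equivalently, $[C/\Xi]\to B\Xi$ is a representable map from a balanced twisted curve, with opposite generating monodromies at the two markings. We understand families in this sense \cite{ACV}, and use two facts.
\begin{enumerate}[(i)]
\item The stack of $\Xi$-curves, with or without a third marked point, is smooth, and smooth curves are dense in it \cite{ACV,Olsson}.
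\item Let $Y\to\BB$ be a projective morphism with a fiberwise $\Xi$-action. Equivariant stable maps of given degree from $\Xi$-curves to the fibers form a proper Deligne-Mumford stack over $\BB$, whose coarse space is projective over $\BB$ \cite[Theorem 1.4.1]{AV}.
\end{enumerate}

Let $\MM^\s(d)$ be the stack of equivariant stable maps $f:C\to X$ of degree $d$ from $\Xi$-curves with a third marked point $p_1$. The whole orbit of $p_1$ counts as marked for stability. In orbifold terms, the third marking is untwisted and we have chosen a lift of it to $C$, as in \cite{JKK}. There are evaluation maps $\ev_0,\ev_\infty$ to $X^\s$ and $\ev_1$ to $X$. Since $H^1(C,f^*TX)=0$, fact (i) shows that $\MM^\s(d)$ is smooth and has the dense open subscheme
\[ \Mor_d^\s:=\{u:\PP^1\to X\text{ of degree }d\mid u(\zeta z)=\s(u(z))\}. \]

\begin{definition}
For $b\in K_S(X)$, define an $R(S)[[\ec]]$-linear operator on $QK_S^\s(X)$ by
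\[ A_b(a):=\sum_{d\in\ec}q^d(\ev_\infty)_*(\ev_0^*a\otimes\ev_1^*b), \]
where the $d$-th term is computed on $\MM^\s(d)$. As $\MM^\s(0)=X^\s$, the operator $A_1$ is invertible. Define
\[ b\star a:=A_1^{-1}A_b(a), \]
and extend this to $b\in QK_S(X)$ by $(q^db)\star a:=q^{\Nm(d)}(b\star a)$.
\end{definition}

At $q=0$ we have $b\star a=b|_{X^\s}\otimes a$. For $m=1$, this is the quantum $K$-product of Givental \cite{Givental} and Lee \cite{Lee}, and $A_1$ is the operator $\id+A_{G/P}$ of \cite{CL}.

\subsection{Twisted affine Grassmannians}\label{affine}
Put $\PPc:=\LL\cap G[[z]]$ and $\II:=\{g\in\PPc\mid g(0)\in B^-\}$. We recall the structure of $\LL$ from \cite[Chapter 8]{Kac} and \cite[Sections 8 and 9]{PR}.
\begin{enumerate}[(a)]
\item $\II$ is an Iwahori subgroup and $\PPc$ is a parahoric subgroup. Every affine type, together with any type of parahoric subgroup, occurs for some $(G,\s,m)$.
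\item The Weyl group $\WW$ of $\LL$ is the image of $\LL\cap N_G(T)((z))$ in $W_{af}$, where $\dot wz^\lambda$ maps to $wt_\lambda$. It is a Coxeter group and an extension of $W^\s$ by $M$. Its parabolic subgroup attached to $\PPc$ is $W_H$.
\item The real roots are the $a=\alpha+k\delta$, with $\alpha$ a restricted root, for which $\fg_\alpha z^{-k}\cap\lie(\LL)\ne0$. This space is then a line and exponentiates to a subgroup $U_a$. We have $U_a\subset\II$ if and only if $a$ is negative.
\item Let $a_i$ be the simple roots and $s_i$ the simple reflections, with lifts $\dot s_i$ in the subgroup generated by $U_{\pm a_i}$. The minimal parahoric subgroup $\PPc_i$ has Lie algebra $\lie(\II)\oplus\lie(U_{a_i})$. Each of $U_{a_i}\sqcup\{\dot s_i\}$ and $\{1\}\sqcup U_{-a_i}\dot s_i$ is a set of representatives for $\PPc_i/\II\simeq\PP^1$.
\item The $\II$-orbits in $Gr_G^\s$ are affine spaces. They are indexed by the set $\WW^-$ of shortest representatives of $\WW/W_H$, which are the elements keeping all positive roots of $H$ positive. The orbit closures are normal with rational singularities. A reduced word $(i_1,\ldots,i_\ell)$ of $x\in\WW^-$ gives a resolution
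\[\G_x:=\PPc_{i_1}\times_\II\cdots\times_\II\PPc_{i_\ell}/\II\]
of the corresponding closure.
\end{enumerate}

We fix a reduced word for each $x$. Let $K^S(Gr_G^\s)$ be the direct limit of the groups $K^S$ of finite unions of orbit closures. As in \cite[Section 2.4]{CL}, the structure sheaves $\OO_x^\s$ of the orbit closures form an $R(S)$-basis. The classes $\eta^\s_x$ of the $S$-fixed points $x\in\WW/W_H$ form a basis over $\FF$. By (e) and the localization formula,
\begin{equation}\label{localization}
\OO_x^\s=\sum_{\gamma\in\G_x^S}e_\gamma\,\eta^\s_\gamma,\qquad e_\gamma:=\Big(\sum_j(-1)^j\big[\textstyle\bigwedge^jT^\vee_\gamma\G_x\big]\Big)^{-1},
\end{equation}
where $\eta_\gamma^\s$ is the class of the image of $\gamma$.

All of this applies to $(\s,m)=(\id,1)$. In that case we drop the superscript $\s$, write $\eta_\mu$ ($\mu\in\Q$) for the point classes, and restrict equivariance from $T$ to $S$ when needed. The Pontryagin product of \cite{LSS} is given by $\eta_\mu\bullet\eta_\nu=\eta_{\mu+\nu}$. We make $K^S(Gr_G^\s)_\FF$ a module over $K^S(Gr_G)_\FF$ by
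\begin{equation}\label{pontryagin}
\eta_\mu\bullet\eta_x^\s:=\eta^\s_{t_{\Nm(\mu)}x}.
\end{equation}

\section{The key moduli}
\subsection{Equivariant arcs}\label{arcs}
Since $X$ is proper, $X(\CC[[z]])=X(\CC((z)))$, so $G((z))$ acts on arcs in $X$. Given $g\in G((z))$ and an arc $u$, write $u=kP$ and $gu=k'P$ with $k,k'\in G[[z]]$. Define $c(g,u)\in\Q/\Q_P$ by
\[ \langle c(g,u),\chi\rangle=\operatorname{ord}_z\chi(k'^{-1}gk)\quad\text{for all characters $\chi$ of $P$}. \]
This is a cocycle which vanishes for $g\in G[[z]]$. Hence $g(u,d):=(gu,d+c(g,u))$ defines an action on pairs.

Put $\Omega:=(W^P)^\s\times\Q/\Q_P$, and regard $(v,d)\in\Omega$ as the pair with constant arc $y_v$. Lifts of elements of $\WW$ preserve $\Omega$ and act by
\[ wt_\lambda(v,d)=(\widetilde{wv},d+v^{-1}\lambda). \]
If $\bar a(v\varpi)\geqslant0$, then $U_a$ consists of unipotent elements of $vP((z))v^{-1}$. Therefore
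\begin{equation}\label{fix}
\bar a(v\varpi)\geqslant0\ \Longrightarrow\ U_a\text{ fixes }(v,d).
\end{equation}
In particular, $s_i$ fixes $(v,d)$ if $\bar a_i(v\varpi)=0$.

\begin{definition}\label{defphi}
For $\omega=(v,d)\in\Omega$, put $[\omega]:=q^d\OO_v^\s$ and
\[ s_i*\omega:=\begin{cases}s_i\omega&\text{if }\bar a_i(v\varpi)<0,\\ \omega&\text{otherwise.}\end{cases} \]
For $x\in\WW^-$ with reduced word $(i_1,\ldots,i_\ell)$, put $x*\omega:=s_{i_1}*(\cdots*(s_{i_\ell}*\omega))$. Define $\Phi_F^\s$ to be the $R(S)$-linear map with
\[ \Phi_F^\s(\OO_x^\s):=[x*(v_F,0)]. \]
\end{definition}
Independence of the reduced word will follow from Proposition \ref{computation}.

\begin{lemma}\label{formula}$~$
\begin{enumerate}
\item Let $x\in\WW^-$, and let $v\in W$ be the element with $xv=wt_\lambda\in W_{af}^-$. Then $\widetilde v=v_F$ for some $F$, and
\[ x*(v_F,0)=x(v_F,0)=(\widetilde w,\lambda+\Q_P). \]
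\item Let $v$ index an open cell of $(G/B^+)^\s$, and let $w\in W^\s$. There is $x\in\WW^-$ such that $xv=wt_\lambda$ with $\lambda$ regular and anti-dominant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $v$ is $\s$-fixed by uniqueness. For every restricted root $\alpha$,
\begin{equation}\label{signs}
x\alpha>0\iff v^{-1}\alpha>0.
\end{equation}
Applying this to the positive roots of $H$ and using \eqref{opencell}, we get $\cd(\widetilde v)=0$.

The root $b_k:=s_{i_\ell}\cdots s_{i_{k+1}}a_{i_k}$ is positive and $xb_k$ is negative. Since $b_k-\bar b_k\in\ZZ_{\geqslant0}\delta$, the element $x\bar b_k$ is also negative. So $\bar b_k(v\varpi)\leqslant0$ by \eqref{signs}. This says that $s_{i_k}*\omega=s_{i_k}\omega$ for $\omega=s_{i_{k+1}}\cdots s_{i_\ell}(\widetilde v,0)$. The formula follows by descending induction on $k$.

(2) By (b) in Section \ref{affine}, some $x\in\WW$ lies over $wv^{-1}$. We may change $\lambda$ by any element of the $W^\s$-stable lattice $M$, which contains $2m\rho^\vee$. So we can make $\lambda$ regular and anti-dominant. Then \eqref{signs} holds, and $x\in\WW^-$ by \eqref{opencell}.
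\end{proof}

If $(G/B^+)^\s$ is connected, part (1) for $P=B^+$ forces $v=e$. Then $\WW^-\subseteq W_{af}^-$, and $\Phi_F^\s$ is given by the formula in Theorem \ref{main}. For $m=1$ it is $\Phi$.

\begin{lemma}\label{straighten}
Let $u$ be an arc with $u(\zeta z)=\s(u(z))$ and $u(0)\in C_v^\s$. There is $\phi_u\in\II$, depending algebraically and $S$-equivariantly on $u$, such that $u=\phi_uy_v$.
\end{lemma}
\begin{proof}
Let $N_v$ be the $T$-stable unipotent subgroup whose roots are the $\alpha$ with $\alpha(v\varpi)<0$. It is $\s$-stable and acts simply transitively on an open neighborhood of $C_v=(N_v\cap B^-)y_v$. So $u=\phi_uy_v$ for a unique $\phi_u\in N_v[[z]]$, and $\phi_u(0)\in B^-$. Uniqueness gives $\phi_u\in\LL$ and the equivariance. The same argument works for families of arcs.
\end{proof}

\subsection{The G/P-fibration}
Let $g\in\LL$ and $g'\in G((z-1))$. Start with the trivial $G$-bundle on $\PP^1\setminus(\{0\}\cup\Xi)$. Extend it over $0$ using $g$, and over $\zeta^k$ using $\s^k(g'(\zeta^{-k}z))$. By Beauville-Laszlo gluing \cite{BL}, this gives a $\Xi$-equivariant $G$-bundle $\EE_{g,g'}$ on $\PP^1$, trivialized at $\infty$. It depends only on the image of $(g,g')$ in $Gr_G^\s\times Gr_G$. The construction works in families and is equivariant for left multiplication by $S$.

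Equivariant sections $s$ of $\EE_{g,g'}/P$ correspond bijectively to equivariant maps $u:\PP^1\to X$. Indeed, we restrict $s$ to the trivial part and extend the result to a map on $\PP^1$. In the local trivializations at $0$ and $1$, the section is given by the arcs $g^{-1}u$ and $g'^{-1}u$.

The degree of a curve in $\EE_{g,g'}/P$ is the element of $\Q/\Q_P$ defined by the line bundles $\EE_{g,g'}\times_P\CC_{-\chi}$. Comparing local generators of their pullbacks with those of $u^*L_\chi$, we get
\begin{equation}\label{degree}
\deg s=\deg u+c(g,g^{-1}u)+\Nm c(g',g'^{-1}u).
\end{equation}

The $\Xi$-fixed points of the fiber of $\EE_{g,g'}$ over $0$ form an $H$-torsor. Hence each component $F$ of $X^\s$ determines a component $F_0$ of the $\Xi$-fixed locus in the fiber of $\EE_{g,g'}/P$ over $0$. We fix $F$ until Section \ref{proofgeneral}.

\subsection{Definition of the moduli}
Let $\BB$ be a smooth quasi-projective $S$-variety with an equivariant morphism to $Gr_G^\s\times Gr_G$. Let $\EE$ be the resulting bundle on $\PP^1\times\BB$. Write $T^{v}$ for the relative tangent bundle of $\EE/P\to\PP^1\times\BB$.

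\begin{definition}
For $\beta\in\Q/\Q_P$, let $\MM(\EE,\beta)$ be the stack of pairs $(b,f)$, where $b\in\BB$ and $f:C\to\EE_b/P$ is an equivariant stable map from a $\Xi$-curve such that
\begin{enumerate}[(i)]
\item $f$ has degree $\beta$, and the induced map $\pi:C\to\PP^1$ has degree one; and
\item $f(p_0)\in F_0$ and $\pi(p_\infty)=\infty$.
\end{enumerate}
Let $\ev:\MM(\EE,\beta)\to\BB\times X^\s$ be the proper morphism $(b,f)\mapsto(b,f(p_\infty))$.
\end{definition}

Let $\mathfrak C$ be the stack of $\Xi$-curves with an equivariant map $\pi$ of degree one to $\PP^1$ sending $p_0,p_\infty$ to $0,\infty$. It is smooth over the stack of $\Xi$-curves, because $H^1(C,\pi^*T\PP^1(-p_0-p_\infty))=0$. So $\mathfrak C$ is smooth, and the point at which $\pi$ is an isomorphism is open and dense.

The morphism $\MM(\EE,\beta)\to\mathfrak C\times\BB$ has the usual perfect obstruction theory, with deformation and obstruction spaces $H^0(C,f^*T^v)^\Xi$ and $H^1(C,f^*T^v)^\Xi$ \cite[Section 4.5]{AGV}. Let $\OO^{vir}$ be the virtual structure sheaf \cite{Lee,Qu}. Define a formal series with coefficients in $K_S(\BB\times X^\s)$ by
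\[ \Theta(\EE):=\sum_\beta q^\beta\ev_*\OO^{vir}_{\MM(\EE,\beta)}. \]
The obstruction theory is compatible with base change in $\BB$, and virtual pullbacks commute with Gysin maps \cite{Qu}. Hence, for a smooth $S$-stable closed subvariety $\BB_1\subseteq\BB$,
\begin{equation}\label{basechange}
\Theta(\EE)|_{\BB_1\times X^\s}=\Theta(\EE|_{\BB_1}).
\end{equation}

\subsection{Properties of the moduli}\label{properties}
Fix $x\in\WW^-$ and $x'\in W_{af}^-$. We use the coordinate $z-1$ for $\G_{x'}\to Gr_G$. Take
\[ \BB:=\G_x\times U^+\times\G_{x'}\to Gr_G^\s\times Gr_G,\qquad(\gamma,h,\gamma')\mapsto(\gamma,h\gamma'), \]
where $S$ acts on $U^+$ by conjugation. The factor $U^+$ is there to achieve transversality.

\begin{proposition}\label{smooth}
$\MM(\EE,\beta)$ is smooth of the expected dimension $\dim\BB+\chi(C,f^*T^v)^\Xi$, and sections are dense in it. In particular, $\OO^{vir}$ is the class of its structure sheaf.
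\end{proposition}
\begin{proof}
It suffices to show that the obstruction space relative to $\mathfrak C$ vanishes. Since $H^1(C,\OO_C)=0$, this space is the cokernel of
\[ T_b\BB\to H^1(\PP^1,\ad\EE_b)^\Xi=H^1(C,\pi^*\ad\EE_b)^\Xi\to H^1(C,f^*T^v)^\Xi, \]
where the first arrow is the Kodaira-Spencer map. The last arrow is onto, because $\pi^*\ad\EE_b\to f^*T^v$ is onto and $C$ is a curve.

Let $\fg_{out}$ be the space of equivariant regular functions $\PP^1\setminus(\{0\}\cup\Xi)\to\fg$. By the \v Cech description, $H^1(\PP^1,\ad\EE_b)^\Xi$ is a quotient of
\[ \big(\lie(\LL)\oplus\fg((z-1))\big)/\fg_{out}. \]
The group $\II$ acts on $\G_x$. Also $U^+\times\G_{x'}$ is open in $G\times_{B^-}\G_{x'}$, on which $G[[z-1]]$ acts compatibly with the map to $Gr_G$. So the image of $T_b\BB$ contains the image of $\lie(\II)\oplus\fg[[z-1]]$.

Now take any element of $\lie(\LL)\oplus\fg((z-1))$. Using partial fractions, we remove both of its polar parts by an element of $\fg_{out}$. We then subtract a constant in $\lie(H)$ to make the first component vanish at $0$. The result lies in $\lie(\II)\oplus\fg[[z-1]]$. Hence the first arrow is onto as well.
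\end{proof}

We next introduce the space with which $\MM(\EE,\beta)$ will be compared. For $v\in(W^P)^\s$ and $v'\in W^P$, put
\[ \NN_d(v,v'):=\{(u,h)\in\Mor_d^\s\times U^+\mid u(0)\in C_v^\s,\ h^{-1}u(1)\in C_{v'}\}. \]
Let $Z\to\overline{C_v^\s}$ and $Z'\to\overline{C_{v'}}$ be Bott-Samelson resolutions. Define
\[ \overline\NN_d(v,v'):=(\MM^\s(d)\times U^+)\times_{X^\s\times X}(Z\times Z') \]
using the map $\epsilon(f,h):=(\ev_0(f),h^{-1}\ev_1(f))$.

\begin{lemma}\label{incidence}
$\overline\NN_d(v,v')$ is smooth of the expected dimension and contains $\NN_d(v,v')$ as a dense open subscheme.
\end{lemma}
\begin{proof}
Rewrite it as $(\MM^\s(d)\times_{X^\s}Z)\times_X(U^+\times Z')$. The maps $\ev_0$ and $G\times_{B^-}Z'\to X$ have smooth sources. They are equivariant for $H$ and $G$ respectively, and these groups act transitively on the components of the targets. So both maps are smooth, and the invariant dense open subsets $\Mor_d^\s$ and $G\times_{B^-}C_{v'}$ are dense in every fiber. The lemma follows, since $U^+\times Z'$ is open in $G\times_{B^-}Z'$ and $C_v^\s$ is dense in $Z$.
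\end{proof}

\begin{proposition}\label{birational}
Write $x*(v_F,0)=(v,d_0)$ and $x'*(e,0)=(v',d_0')$, and put $d:=\beta-d_0-\Nm(d_0')$. There is an $S$-equivariant birational morphism
\[ \NN_d(v,v')\times\mathbb A^n\to\MM(\EE,\beta) \]
over $U^+\times X^\s$, for some $n\geqslant0$ and some linear action of $S$ on $\mathbb A^n$.
\end{proposition}
\begin{proof}
We cut the space of sections into finitely many pieces and compute their codimensions.

\smallskip\noindent\textit{Paths.} Let $(i_1,\ldots,i_\ell)$ be the word of $x$. A \textit{path} $\mathbf p$ consists of $\varepsilon_1,\ldots,\varepsilon_\ell\in\{0,1\}$ and $\omega_0,\ldots,\omega_\ell\in\Omega$ such that $\omega_{k-1}=s_{i_k}^{\varepsilon_k}\omega_k$ and the second entry of $\omega_\ell$ is zero. Let $v_k$ be the first entry of $\omega_k$, and let $d(\mathbf p)$ be the second entry of $\omega_0$. A path is determined by the $\varepsilon_k$ and $v_0$, which may be arbitrary.

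Put $r_k:=\bar a_{i_k}(v_{k-1}\varpi)$. Define $D_k\subset\PPc_{i_k}$ and $\kappa_k\in\{0,1\}$ by the following table.
\[
\begin{array}{c|ccccc}
r_k&\geqslant0&>0&=0&<0&<0\\
\varepsilon_k&0&1&1&0&1\\ \hline
D_k&U_{a_{i_k}}&\{\dot s_{i_k}\}&\{\dot s_{i_k}\}&\{1\}&U_{-a_{i_k}}\dot s_{i_k}\\
\kappa_k&0&0&1&1&1
\end{array}
\]
By \eqref{fix}, every $g_k\in D_k$ sends $\omega_k$ to $\omega_{k-1}$. The product $D(\mathbf p):=\prod_kD_k$ is an affine space, and its map to $\G_x$ is equivariant for a linear action of $S$. By (d) in Section \ref{affine} and induction on $k$, for each fixed $v_0$ the map
\begin{equation}\label{paving}
\bigsqcup_{\mathbf p\text{ starting at }v_0}D(\mathbf p)\to\G_x
\end{equation}
is bijective. We define paths $\mathbf p'$ for $x'$ in the same way, with $(\s,m)=(\id,1)$, and mark their data with primes.

\smallskip\noindent\textit{The pieces.} Let $\mathbf p,\mathbf p'$ be paths with $y_{v_\ell}\in F$. Put
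\[ Y(\mathbf p,\mathbf p'):=\NN_{\beta-d(\mathbf p)-\Nm d(\mathbf p')}(v_0,v_0')\times D(\mathbf p)\times D(\mathbf p'). \]
Take a point $(u,h,(g_k),(g_k'))$ of this variety. Lemma \ref{straighten}, applied to $u$ at $0$ and to $h^{-1}u$ at $1$, gives elements $\phi$ and $\phi'$ of the two Iwahori subgroups. Put
\[ b:=(\phi[g_1:\cdots:g_\ell],\,h,\,\phi'[g_1':\cdots:g'_{\ell'}])\in\BB. \]
Then $\EE_b=\EE_{g,g'}$ with $g=\phi g_1\cdots g_\ell$ and $g'=h\phi'g_1'\cdots g'_{\ell'}$. The arcs $g^{-1}u=y_{v_\ell}$ and $g'^{-1}u=y_{v'_{\ell'}}$ are constant. They glue with $u$ to a section $s$, algebraically over $Y(\mathbf p,\mathbf p')$. By \eqref{degree}, $s$ has degree $\beta$.

We obtain equivariant morphisms $Y(\mathbf p,\mathbf p')\to\MM(\EE,\beta)$ over $U^+\times X^\s$. A pair $(b,s)$ determines $u$ and $h$, and hence $v_0,v_0',\phi,\phi'$. So \eqref{paving} shows that these morphisms are injective and that their images partition the locus of sections.

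\smallskip\noindent\textit{The codimensions.} We claim that, at every point of $Y(\mathbf p,\mathbf p')$,
\begin{equation}\label{codim}
\dim\MM(\EE,\beta)-\dim Y(\mathbf p,\mathbf p')=\cd(v_\ell)+\sum_k\kappa_k+\cd'(v'_{\ell'})+\sum_k\kappa_k'.
\end{equation}
The bundles $s^*T^v$ and $u^*TX$ agree away from $\{0\}\cup\Xi$. Therefore
\[ \chi(s^*T^v)^\Xi=\chi(u^*TX)^\Xi+\iota+\iota', \]
where $\iota$ is the relative dimension of the invariant parts of their completed stalks at $0$, and $\iota'$ is the relative dimension of their completed stalks at $1$. By Proposition \ref{smooth} and Lemma \ref{incidence}, the left side of \eqref{codim} is the sum of
\begin{equation}\label{localterm}
\ell+\iota+\cd(v_0)-\dim D(\mathbf p)
\end{equation}
and the same expression with primes.

To compute $\iota$, translate by $\phi^{-1}$, so that the arc of $u$ becomes $y_{v_0}$. Put $f_k:=g_1\cdots g_k$. For a subgroup $\mathcal J\subseteq\LL$, write $\lie(\mathcal J)y$ for the image of its Lie algebra in $T_yX((z))$. Then $\iota$ is the dimension of $f_\ell\lie(\PPc)y_{v_\ell}$ relative to $\lie(\PPc)y_{v_0}$.

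We interpolate by the lattices $J_k:=f_k\lie(\II)y_{v_k}$. Evaluation at $z=0$ shows that $\lie(\II)y_w$ has codimension $\cd(w)$ in $\lie(\PPc)y_w$ for every $w\in(W^P)^\s$. Comparing root spaces, we see that its codimension in $\lie(\PPc_i)y_w$ is
\[ n_i(w):=\begin{cases}1&\text{if }\bar a_i(w\varpi)<0,\\0&\text{otherwise.}\end{cases} \]
Since $g_k\in\PPc_{i_k}$, both $J_{k-1}$ and $J_k$ lie in $f_{k-1}\lie(\PPc_{i_k})y_{v_{k-1}}=f_k\lie(\PPc_{i_k})y_{v_k}$. Their codimensions there are $n_{i_k}(v_{k-1})$ and $n_{i_k}(v_k)$. Hence
\[ \iota=\cd(v_\ell)-\cd(v_0)+\sum_k\big(n_{i_k}(v_{k-1})-n_{i_k}(v_k)\big). \]
In each of the five columns of the table,
\[ 1-\dim D_k+n_{i_k}(v_{k-1})-n_{i_k}(v_k)=\kappa_k. \]
So \eqref{localterm} equals $\cd(v_\ell)+\sum_k\kappa_k$. The computation at $1$ is the same, and \eqref{codim} follows.

\smallskip\noindent\textit{Conclusion.} Given $\omega_k$, exactly one choice of $\varepsilon_k$ has $\kappa_k=0$. It is $\varepsilon_k=0$ if $\bar a_{i_k}(v_k\varpi)\geqslant0$, and $\varepsilon_k=1$ otherwise. For this choice, $\omega_{k-1}=s_{i_k}*\omega_k$. Thus \eqref{codim} vanishes for exactly one pair of paths, and this pair has $\omega_0=x*(v_F,0)$ and $\omega_0'=x'*(e,0)$.

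The corresponding piece is $\NN_d(v,v')\times\mathbb A^n$. The finitely many other pieces have positive codimension, and sections are dense. So this piece has dense image, and each of its components dominates a component of $\MM(\EE,\beta)$. Its morphism to $\MM(\EE,\beta)$ is injective, hence birational, as we are in characteristic zero.
\end{proof}

\section{Proof of the main theorems}
\subsection{Construction of the generating series}
Define an $\FF$-linear map
\[ \Theta_F:K^S(Gr_G^\s)_\FF\to\prod_\beta q^\beta K_S(X^\s)_\FF,\qquad\Theta_F(\eta_x^\s):=\Theta(\EE_{\dot x,1}), \]
where $\dot x\in\LL$ lifts $x\in\WW$ and the base is a point.

\begin{lemma}\label{move}
For $\mu\in\Q$ and $x\in\WW$, we have $\Theta(\EE_{\dot x,(z-1)^\mu})=\Theta_F(\eta_\mu\bullet\eta_x^\s)$.
\end{lemma}
\begin{proof}
Consider the rational map to $T$ given by
\[ t(z):=\prod_{k=0}^{m-1}\Big(\frac{z}{z-\zeta^k}\Big)^{\s^k\mu}. \]
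It is regular away from $\{0\}\cup\Xi$ and satisfies $t(\zeta z)=\s(t(z))$ and $t(\infty)=1$. Its valuation is $\Nm(\mu)$ at $0$ and $-\mu$ at $1$. So left multiplication by $t$ is an isomorphism $\EE_{\dot x,(z-1)^\mu}\simeq\EE_{t\dot x,1}$. It commutes with $\Xi$ and $S$ and preserves the trivialization at $\infty$. Finally, $t\dot x$ lifts $t_{\Nm(\mu)}x$.
\end{proof}

\subsection{The computation}
\begin{proposition}\label{computation}
For $x\in\WW^-$ and $x'\in W_{af}^-$,
\[ \Theta_F(\OO_{x'}\bullet\OO_x^\s)=A_1\big(\Phi(\OO_{x'})\star\Phi_F^\s(\OO_x^\s)\big). \]
\end{proposition}
\begin{proof}
Let $\EE$ be the family of Section \ref{properties}. Push $\Theta(\EE)$ forward to $U^+\times X^\s$ and restrict it to $\{1\}\times X^\s$. Call the result $\theta$.

By \eqref{basechange} and the localization formula on $\G_x\times\G_{x'}$,
\[ \theta=\sum_{\gamma\in\G_x^S}\sum_{\gamma'\in\G_{x'}^S}e_\gamma e_{\gamma'}\,\Theta(\EE_{(\gamma,1,\gamma')}). \]
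By Lemma \ref{move} and \eqref{localization}, this is $\Theta_F(\OO_{x'}\bullet\OO_x^\s)$.

Now use the notation of Proposition \ref{birational}. By that proposition, Proposition \ref{smooth} and Lemmas \ref{birinv} and \ref{incidence}, we may compute the coefficient of $q^\beta$ in $\theta$ from the structure sheaf of $\overline\NN_d(v,v')\times\PP^n$. The factor $\PP^n$ contributes $1$.

The square defining $\overline\NN_d(v,v')$ consists of smooth spaces and has the expected dimension, so it is Tor-independent. Since Schubert varieties have rational singularities, the structure sheaf of $\overline\NN_d(v,v')$ pushes forward to $\epsilon^*(\OO_v^\s\boxtimes\OO_{v'})$ on $\MM^\s(d)\times U^+$. The restriction of this class to $h=1$ is $\ev_0^*\OO_v^\s\otimes\ev_1^*\OO_{v'}$. Summing over $\beta$ gives
\[ \theta=q^{d_0+\Nm(d_0')}A_{\OO_{v'}}(\OO_v^\s)=A_1\big((q^{d_0'}\OO_{v'})\star(q^{d_0}\OO_v^\s)\big).\qedhere \]
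\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{proofgeneral}
Taking $x'=e$ in Proposition \ref{computation} shows that $\Theta_F=A_1\Phi_F^\s$ on Schubert classes, and hence on $K^S(Gr_G^\s)_\FF$. Since $A_1$ is invertible, the proposition now gives \eqref{modulehom} over $\FF$. The next lemma lets us return to $R(S)$.

\begin{lemma}\label{saturated}
Let $P=B^+$ and $a\in K^S(Gr_G^\s)_\FF$. If every $\Phi_F^\s(a)$ has coefficients in $R(S)$, then $a\in K^S(Gr_G^\s)$. If every $\Phi_F^\s(a)$ is zero, then $a=0$.
\end{lemma}
\begin{proof}
Write $a=\sum_x c_x\OO_x^\s$. Fix $x$, and choose $F$ as in Lemma \ref{formula}(1), so that $x*(v_F,0)=x(v_F,0)$. For any $x_1\in\WW^-$, we have $x_1*(v_F,0)=x_2(v_F,0)$, where $x_2$ is the product of a subword of the word of $x_1$. As $P=B^+$, the group $\WW$ acts freely on $\Omega$. So the coefficient of $[x(v_F,0)]$ in $\Phi_F^\s(a)$ is $c_x$ plus a sum of coefficients $c_{x_1}$ with $\ell(x_1)>\ell(x)$. Both claims follow by descending induction on length.
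\end{proof}

The right side of \eqref{modulehom} has coefficients in $R(S)$. By Lemma \ref{saturated}, $K^S(Gr_G)$ therefore preserves $K^S(Gr_G^\s)$. For $m=1$, we have just reproved that $\Phi$ is an algebra homomorphism. For general $\s$, we deduce
\[ (\Phi(b_1)\star\Phi(b_2))\star\Phi_F^\s(a)=\Phi_F^\s(b_1\bullet b_2\bullet a)=\Phi(b_1)\star(\Phi(b_2)\star\Phi_F^\s(a)). \]
Take $F$ to be the component containing $y_e$. By Lemma \ref{formula} with $v=e$, the images of $\Phi$ and $\Phi_F^\s$ contain every Schubert class, up to a monomial in $q$. Hence $\star$ is a module structure, which proves part (1). The same observation and \eqref{modulehom} prove the first assertion of Corollary \ref{finite}.

\smallskip
We turn to part (2), so $P=B^+$. The map $(\Phi_F^\s)_F$ is injective by Lemma \ref{saturated}. By \eqref{modulehom}, it turns the action of $\OO_{t_\lambda}$ into multiplication by $q^{\Nm(\lambda)}$. In particular, the stated action of $M_-$ is well defined.

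The image of $\Phi_F^\s$ lies in the $R(S)$-span $V_F$ of the $[\omega]$ with $\omega\in\WW(v_F,0)$. This is a free $R(S)[M]$-module, with one basis element of the form $q^d\OO_w^\s$ for each $w\in W^\s$. Its extension of scalars to $R(S)[[\ec]][\ec^{-1}]$ is therefore $QK_S^\s(X)[\ec^{-1}]$. The maps
\[ R(S)[M_-]\to R(S)[M]\to R(S)[\Q]\to R(S)[[\ec]][\ec^{-1}] \]
are flat: they are a localization, a free extension, and a localized completion of a Noetherian ring. Extending scalars in $K^S(Gr_G^\s)\hookrightarrow\bigoplus_FV_F$ shows that the map in (2) is injective.

For surjectivity, fix $F$ and $w\in W^\s$, put $v:=v_F$, and choose $x$ and $\lambda$ as in Lemma \ref{formula}(2). Then $\Phi_F^\s(\OO_x^\s)=q^\lambda\OO_w^\s$. Let $F'\ne F$, and let $d$ be the second entry of $x*(v_{F'},0)$. We claim that
\begin{equation}\label{higher}
d\in\lambda+(\ec\setminus\{0\}).
\end{equation}
Each step $\omega\mapsto s_i*\omega$ is realized by $\dot s_i$ or by a non-trivial element of $U_{a_i}$, and these lie in $\II\dot s_i\II$. So $x*(v_{F'},0)=g(v_{F'},0)$ for some $g\in\II\dot x\II$. It follows that $d=c(z^\lambda,\dot v^{-1}u)$ for an arc $u$ with $u(0)\in F'$.

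Let $\chi$ be a fundamental weight, and let $\xi(z)$ be a primitive generator of the line defined by $\dot v^{-1}u$ in the representation of highest weight $\chi$. Then $\chi(d)=\operatorname{ord}_z(z^\lambda\xi(z))$. As $\lambda$ is regular and anti-dominant, this is at least $\chi(\lambda)$, with equality only if the highest weight coordinate of $\xi(0)$ is non-zero. So $d\in\lambda+\ec$. If $d=\lambda$, then $u(0)$ lies in the open set $N_vy_v$ from the proof of Lemma \ref{straighten}. The $\s$-fixed locus of this set is $N_v^\s y_v$, which is connected and so lies in $F$. This contradicts $u(0)\in F'$ and proves \eqref{higher}.

By \eqref{higher}, the element $q^{-\lambda}(\Phi^\s_{F'}(\OO_x^\s))_{F'}$ lies in $\bigoplus_{F'}QK_S^\s(X)$. At $q=0$, it is the class $\OO_w^\s$ in the summand $F$. As $F$ and $w$ vary, these elements form a basis by Nakayama's lemma. This proves (2).\qed

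\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Assume at first only that $(G/B^+)^\s$ is connected. Then $X^\s$ is connected, $W_H=W^\s$ and $\WW=W^\s\ltimes M$. The Pontryagin product on $K^S(Gr_G^\s)_\FF$ is that of the group algebra of $M$. By \eqref{pontryagin}, the map
\[ \nu:K^S(Gr_G)_\FF\to K^S(Gr_G^\s)_\FF,\qquad\nu(b):=b\bullet\OO_e^\s \]
is surjective, and $b\bullet a=\nu(b)\bullet a$.

Let $\mathcal A$ be the $\FF[[\ec]]$-algebra of operators on $K_S(X^\s)\otimes_{R(S)}\FF[[\ec]]$ generated by the operators $b\star-$. It is commutative by Theorem \ref{general}(1). The restriction map $K_S(X)_\FF\to K_S(X^\s)_\FF$ is onto, by localization to the fixed points. So $1$ is a cyclic vector for $\mathcal A$, by Nakayama's lemma. As $\mathcal A$ is commutative, evaluation at $1$ is also injective.

Transporting the product of $\mathcal A$ gives a commutative algebra structure $\circ$ with unit $1$ such that $b\star a=(b\star1)\circ a$. It is unique, because the elements $b\star1$ span over $\FF[[\ec]]$. Since $\Phi^\s(\OO_e^\s)=1$, equation \eqref{modulehom} gives $\Phi^\s(\nu(b))=\Phi(b)\star1$. Hence
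\[ \Phi^\s(\nu(b)\bullet a)=\Phi(b)\star\Phi^\s(a)=\Phi^\s(\nu(b))\circ\Phi^\s(a). \]
So $\Phi^\s$ is an algebra homomorphism over $\FF$.

Now assume also that $H$ is simply connected, and take $P=B^+$. The $R(S)$-module $K_S(H/B_H^+)$ is spanned by the line bundles attached to characters of $S$ \cite[Theorem 4.4]{KK}. These characters extend to $T$, so $K_S(X)\to K_S(X^\s)$ is onto. The construction of $\circ$ therefore works over $R(S)[[\ec]]$. By Lemma \ref{saturated}, $K^S(Gr_G^\s)$ is closed under $\bullet$.

For general $P$, it follows that the product of two Schubert classes under $\circ$ is a monomial times an element of $\Phi^\s(K^S(Gr_G^\s))$. So it is a finite sum with coefficients in $R(S)$. This shows that $\circ$ is defined over $R(S)$, and it proves the second assertion of Corollary \ref{finite}.

Finally, let $P=B^+$ again. The map $\Phi^\s$ is injective and sends $\OO^\s_{t_\lambda}$ to $q^\lambda$ for anti-dominant $\lambda\in M$. These $\lambda$ generate $M$ as a group. The image lies in $K_S(X^\s)\otimes\ZZ[M]$ and contains every Schubert class up to a monomial. The last assertion of the theorem follows.\qed

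\appendix
\section{The two outer automorphisms in rank one}\label{app}
Let $G=SL_3$ and $P=B^+$. We consider the standard automorphism of order $4$, with $H=SL_2$, and the diagram automorphism, with $H=SO_3$. In both cases $X^\s\simeq\PP^1$. By Section \ref{proofmain}, the product $\circ$ is defined and $\Phi^\s$ is multiplicative over $\FF$.

Let $\alpha$ be the common restriction of the two simple roots to $S$. Then $(a_0,a_1)$ is $(\delta-\alpha,2\alpha)$ in the first case and $(\delta-2\alpha,\alpha)$ in the second. In both cases $s_0=s_1t_{-\mu}$, where $\mu$ is the positive generator of $M$. Put
\[ x_0:=e^{-\bar a_0},\qquad x_1:=e^{\bar a_1},\qquad t:=\eta^\s_{t_\mu},\qquad Q:=q^\mu,\qquad p:=\OO^\s_{s_1}\in K_S(\PP^1). \]
Formula \eqref{localization} gives
\[ \OO^\s_{s_0}=\frac{1-x_0t}{1-x_0},\qquad\OO^\s_{s_1s_0}=\OO^\s_{s_0}\bullet\frac{t^{-1}-x_1}{1-x_1}. \]
These classes map to $Q^{-1}p$ and $Q^{-1}$. The second equation yields $p=\Phi^\s(t)\circ(1-x_1+x_1p)$. Substituting this into the first, we get
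\[ p\circ(1-x_1+x_1p)=Q\,\frac{1-x_1+(x_1-x_0)p}{1-x_0}. \]

For $H=SL_2$, the right side is $Q(1+e^\alpha-e^\alpha p)$. Non-equivariantly, the square of the point class is therefore $p\circ p=Q(2-p)$, whereas it is $Q$ in the usual quantum $K$-ring of $\PP^1$.

For $H=SO_3$, the right side is $Q(1+e^\alpha p)/(1+e^\alpha)$. So $\circ$ is not defined over $R(S)$, and $\OO^\s_{s_0}\bullet\OO^\s_{s_0}$ does not lie in $K^S(Gr_G^\s)$. Thus the hypothesis on $H$ in Theorem \ref{main} cannot be dropped, although Theorem \ref{general} still applies.

\end{document}
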